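\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\Prop}{\mathrm{Prop}}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\UniMath}{\emph{UniMath}}
\DeclareMathOperator{\Coc}{Cocone}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\pr}{pr}

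\begin{document}

\title[Construction of pushouts and aspherical complexes]
{Construction of pushouts and aspherical complexes in \UniMath}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the truncation levels at which pushouts, with elimination into
arbitrary types, can be constructed from univalence and propositional truncation.
Leaving aside pushouts along equivalences, this is possible exactly when both legs
are $0$-truncated, or one is an embedding and the other has a finite truncation
level. In particular, the torsors of the free group on any set form a wedge of
circles. We also realize every finite aspherical complex as a type of torsors, and
show that without propositional truncation even the circle cannot be constructed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In univalent foundations a type is thought of as a space, and the basic type
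formers provide products, mapping spaces, path spaces and classifying spaces. They
offer no evident way of gluing spaces together. Gluing is therefore usually added
as a new primitive, in the form of \emph{higher inductive types}. The system
\UniMath{} \cite{UniMath} does without these. It has univalence and propositional
truncation, and any further gluing has to be constructed.

Bezem, Buchholtz, Grayson and Shulman \cite{BBGS} showed that this can be done for
the circle: the type of $\ZZ$-torsors satisfies the induction principle of the
circle. They expected the same to hold for the torsors of a free group on a set
with decidable equality, with a wedge of circles in place of the circle. They also
described a model in which there is no $2$-sphere. The question is thus which
gluings are available.

We answer it for pushouts, in terms of the truncation levels of the two legs. Every
span of $0$-truncated maps between arbitrary types has a pushout. So does every
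span consisting of an embedding and an $n$-truncated map, for finite $n$. For every
other nontrivial pair of levels, there is a model in which some span has no
pushout. The first case contains the expectation of \cite{BBGS}, with no
decidability hypothesis, as well as all graphs of groups. We then treat cells of
higher dimension, and show that the torsors of the fundamental group of a finite
aspherical complex satisfy the induction principle of that complex.

The difficulty in each case is elimination into types that are not truncated.
Truncated versions of higher inductive types are well understood. Veltri and van
der Weide \cite{VvdW} build finitary $1$-truncated higher inductive types from the
groupoid quotient, and Awodey, Frey and Speight \cite{AFS} give impredicative
encodings of truncated ones. Champin, Mimram and Oleon \cite{CMO} deloop presented
groups by torsors. W\"arn \cite{WarnEM} constructs all Eilenberg--MacLane spaces
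from univalence and propositional truncation, with elimination into truncated
types.

For pushouts, the closest earlier work is the zigzag construction of W\"arn
\cite{Warn}. Assuming that pushouts and sequential colimits exist, he describes the
path spaces of a pushout by a sequence of approximations. He proves that for
$0$-truncated legs the maps in this sequence are embeddings and the inclusions into
the pushout are $0$-truncated, which settles the problem on free higher groups
studied in \cite{KA}. We use his sequence in Section~\ref{sec:zero}. What we add is
that it can be built without assuming any colimits, and that the pushout can then
be recovered from it. The recovery combines the description of path spaces as an
initial pointed family, due to Kraus and von Raumer \cite{KvR}, with the device of
taking the image of a Yoneda map, as in \cite{Rijke-join}. From \cite{BBGS} we take
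the idea of reducing an induction principle to a proposition that can be checked at
a base point, and the idea of restricting universes by truncation level.

We assume familiarity with homotopy type theory as in \cite{hottbook,Rijke-book}.
Section~\ref{sec:statement} states the results. Section~\ref{sec:aux} collects
auxiliary results, and Section~\ref{sec:main} contains the constructions. The
negative results are proved by means of models in Section~\ref{sec:topos}, and
Section~\ref{sec:conclusion} records what remains open. The proofs have not been
formalized in a proof assistant.

\section{Precise formulation and discussion}
\label{sec:statement}

\subsection{The type theory}

Let $\TT$ be intensional Martin-L\"of type theory with $\Sigma$-types, $\Pi$-types,
identity types, $0$, $1$, binary sums, $\NN$, propositional truncation
$\lVert-\rVert$, and cumulative univalent universes $\UU_0:\UU_1:\cdots$ closed
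under all of these. Every type lies in some universe, and truncations eliminate
into propositions in any universe. By \emph{resizing} we mean the additional
assumption that every proposition, as well as the type of propositions in $\UU_0$,
is equivalent to a type in $\UU_0$. In \UniMath{} resizing is available and is used
to define the truncation. We use it only where we say so.

A statement about ``every type $X$'' is a schema, with one instance for each
universe. A map is \emph{$n$-truncated} if its fibers are $n$-types. Thus the
$(-2)$-truncated maps are the equivalences and the $(-1)$-truncated maps are the
embeddings. Every map counts as $\infty$-truncated.

\subsection{Pushouts}

Let $S$ be a span $A\xleftarrow{f}C\xrightarrow{g}B$. We call $f$ and $g$ its
\emph{legs}. The type of cocones on $S$ with vertex $X$ is
\[
 \Coc(S,X)\defeq\sum_{u:A\to X}\ \sum_{v:B\to X}\ \prod_{c:C}u(fc)=v(gc).
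\]

\begin{definition}
A cocone $(i,j,h)$ with vertex $D$ is a \emph{pushout} if, for every family $X$
over $D$, the evaluation map
\begin{equation}\label{eq:dup}
 \prod_{d:D}X(d)\longrightarrow
 \sum_{u:\prod_aX(ia)}\ \sum_{v:\prod_bX(jb)}\ \prod_{c:C}u(fc)=^X_{h(c)}v(gc)
\end{equation}
is an equivalence. Here $=^X_p$ denotes the type of paths over $p$, and the
elements of the codomain are called \emph{dependent cocones}.
\end{definition}

This is the dependent universal property. It gives the usual induction principle,
with computation rules that hold as identifications. We say that $\TT$
\emph{constructs} the pushouts of a class of spans if, in the context of a variable
span of that class, it derives a cocone with vertex in some fixed universe,
together with a proof of \eqref{eq:dup} for each universe in which $X$ may take its
values.

\begin{theorem}\label{thm:main}
Let $-2\le m\le n\le\infty$ and $k\ge0$. The theory $\TT$ constructs the pushouts
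of all spans in $\UU_k$ with one $m$-truncated and one $n$-truncated leg if and
only if one of the following holds:
\begin{enumerate}
\item[(a)] $m=-2$;
\item[(b)] $m=-1$ and $n<\infty$;
\item[(c)] $m=n=0$.
\end{enumerate}
The same classification holds for $\TT$ with resizing.
\end{theorem}

Case (a) is trivial. No truncation hypothesis is placed on $A$, $B$ or $C$. The
pushout lies in $\UU_{k+n+2}$ in case (b), and we shall see that the universe must
grow with $n$. In case (c) it lies in $\UU_{k+2}$, or in $\UU_{k+1}$ with resizing.
The next statement, for $E=1$, is the main theorem of \cite{BBGS}. For $E$ with
decidable equality it is the generalization proposed in \cite[Section~6]{BBGS}.

\begin{corollary}\label{cor:free}
Let $E$ be any set and $F$ the free group on $E$. Let $(BF,\pt)$ be the pointed
type of $F$-torsors, and $\ell_e:\pt=\pt$ the loop given by $e:E$. For every family
$X$ over $BF$, evaluation is an equivalence
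\[
 \prod_{y:BF}X(y)\ \simeq\ \sum_{x:X(\pt)}\ \prod_{e:E}x=^X_{\ell_e}x .
\]
\end{corollary}

\subsection{Cell complexes}

A finite semi-simplicial set $K$ specifies a higher inductive type, with one
$r$-dimensional constructor for each $r$-simplex. A type with the universal
property of this higher inductive type will be called a \emph{realization} of $K$.
For a connected $K$, asphericity of the space $|K|$ can be expressed by a $\Pi^0_2$
sentence of arithmetic. Both notions are made precise in
Section~\ref{sec:aspherical}. Since a true sentence of this form need not be
provable, we state the converse direction for the theory $\TT^+$ obtained from
$\TT$ by adding resizing and all true $\Pi^0_2$ sentences.

\begin{theorem}\label{thm:asph}
\leavevmode
\begin{enumerate}
\item[(a)] For each numeral $d$, the theory $\TT$ proves that every connected
finite aspherical semi-simplicial set $K$ of dimension at most $d$ is realized by
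the type of $\pi_1(K)$-torsors.
\item[(b)] Let $K$ be a given connected finite semi-simplicial set. Then $\TT^+$
constructs a realization of $K$ in $\UU_1$ if and only if $|K|$ is aspherical. If
$K$ has dimension at most $2$, the same holds with ``some universe'' in place of
$\UU_1$.
\end{enumerate}
\end{theorem}

Part (a) does not require $\pi_1(K)$ to have a solvable word problem. Our last
result says that univalence alone is not enough for any of this.

\begin{theorem}\label{thm:notrunc}
If propositional truncation is removed from $\TT$, the resulting theory does not
construct a circle in any universe.
\end{theorem}

\section{Auxiliary results}
\label{sec:aux}

Besides spans we consider \emph{sequences} $Q_0\xrightarrow{s}Q_1\xrightarrow{s}\cdots$
indexed by $\NN$. The type of cocones on a sequence, with vertex $X$, is the limit
of the tower $(X^{Q_n})_n$, and colimits are defined as in \eqref{eq:dup}. We use
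the standard calculus of limits, which needs no higher inductive types: pullbacks
can be pasted, limits commute with limits, and a tower has the same limit as any
cofinal subtower. Applying \eqref{eq:dup} to families of propositions shows that
the two maps into a pushout are jointly surjective.

\subsection{Null diagrams}

\begin{definition}
A span or sequence $S$ is \emph{null} if, for every type $X$, the map
$X\to\Coc(S,X)$ that forms constant cocones is an equivalence.
\end{definition}

For each $X$ this is a proposition, so in proving it we may pick elements of merely
inhabited types. Evaluation at any point of the diagram is a retraction of
$X\to\Coc(S,X)$, so it suffices to show that one such evaluation is an equivalence.
If a map of diagrams induces equivalences on cocones, then its domain is null
exactly when its codomain is. A span $1\leftarrow C\to B$ is null if $C\to B$ is an
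equivalence.

\begin{lemma}\label{lem:fibers}
Suppose given a cocone with vertex $D$ on a span or sequence. If the diagram $S_d$
of fibers over $d$ is null for every $d:D$, then the cocone is a colimit.
\end{lemma}

\begin{proof}
Replacing each type by the sum of its fibers, we may assume that the diagram is
$\sum_dS_d$ and that the cocone consists of first projections and reflexivity
paths. By currying, the type of dependent cocones in $X$ is then
$\prod_d\Coc(S_d,X(d))$. The evaluation map is the product of the equivalences
$X(d)\to\Coc(S_d,X(d))$.
\end{proof}

\begin{lemma}\label{lem:glue}
\leavevmode
\begin{enumerate}
\item[(a)] Consider a map of spans from $A\leftarrow C\to B$ to
$A\leftarrow C'\to B'$ that is the identity on $A$ and whose right square is a
pushout. It induces an equivalence on cocones.
\item[(b)] Let $\pi$ be a proposition and $W$ a pushout of $Z\leftarrow\pi\to1$,
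with inclusion $\iota:Z\to W$. Then any span
$\pi\leftarrow Z\xrightarrow{\iota}W$ is null.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the pasting of pullbacks
\[
 X^A\times_{X^{C'}}X^{B'}\simeq
 X^A\times_{X^{C'}}\bigl(X^{C'}\times_{X^C}X^B\bigr)\simeq X^A\times_{X^C}X^B .
\]
For (b), the composite $\pi\to Z\to\pi$ is the identity because $\pi$ is a
proposition. So (a) applies to the map from the null span $\pi\leftarrow\pi\to1$
to the given span.
\end{proof}

\begin{lemma}\label{lem:union}
If a type $W$ is the union of two subtypes $W_1$ and $W_2$, then it is a pushout of
$W_1\leftarrow W_1\cap W_2\to W_2$.
\end{lemma}

\begin{proof}
The fibers over a point form a span of propositions
$p_1\leftarrow p_1\times p_2\to p_2$, and $\lVert p_1+p_2\rVert$ holds. To prove it
null we may assume, by symmetry, that $p_1$ holds. The span is then
$1\leftarrow p_2\xrightarrow{\simeq}p_2$. Now apply Lemma~\ref{lem:fibers}.
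\end{proof}

\subsection{Colimits of sets}

We shall form set quotients infinitely often, and without resizing we must check
that this can be done within one universe. Fix $k$, and call a type \emph{small} if
it is equivalent to a type in $\UU_k$. By univalence, smallness is a proposition. A
\emph{tame set} is a set in $\UU_{k+1}$ with small identity types, equipped with a
surjection from a type in $\UU_k$.

Binary sums of tame sets are tame, and so is the sum of a family of sets in $\UU_k$
over a tame set. Existential quantification over a tame set preserves small
propositions, because we can quantify over the domain of the surjection instead. If
$R$ is an equivalence relation with small values on a set $Q:\UU_{k+1}$, then the
quotient $Q/R$ is the image of $R:Q\to(Q\to\Prop_k)$, where $\Prop_k$ is the type
of propositions in $\UU_k$. It is a set in $\UU_{k+1}$ with small identity types,
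and it is tame if $Q$ is. With resizing, quotients of small sets are small, and
one can use sets in $\UU_k$ throughout.

\begin{lemma}\label{lem:setpushout}
Let $A\xleftarrow{f}C\xrightarrow{g}B$ be a span of tame sets with $g$ injective.
It has a pushout $(D,i,j)$ in which $D$ is a tame set and $i:A\to D$ is injective.
Moreover, $jb=jb'$ holds if and only if either $b=b'$, or there are $c,c'$ with
$b=gc$, $b'=gc'$ and $fc=fc'$.
\end{lemma}

\begin{proof}
Define a relation $\sim$ on $A+B$ as follows. On $A$ it is equality, and on $B$ it
is the relation in the statement. We put $a\sim b$ and $b\sim a$ if there is a $c$
with $fc=a$ and $gc=b$. This relation has small values, and it is an equivalence
relation because $g$ is injective. Let $D$ be the quotient. By
Lemma~\ref{lem:fibers} it remains to show that the fibers over $ia$ and over $jb$
form null spans.

Over $ia$ the span is $1\leftarrow\{c\mid fc=a\}\to\{b\mid b\sim a\}$, and its
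right leg is a bijection. Over $jb$ it is $\pi\leftarrow Z\to W$, where
\[
 \pi\defeq\{a\mid a\sim b\},\qquad Z\defeq\{c\mid gc\sim b\},\qquad
 W\defeq\{b'\mid b'\sim b\}.
\]
The type $\pi$ is a proposition, and it holds exactly when $b$ is in the image of
$g$. The set $W$ is the union of $g(Z)\simeq Z$ and $\{b\}$, whose intersection is
$\pi$. By Lemma~\ref{lem:union}, $W$ is a pushout of $Z\leftarrow\pi\to1$. The span
is therefore null by Lemma~\ref{lem:glue}(b).
\end{proof}

\begin{lemma}\label{lem:seq}
Let $(Y_n)_n$ be a sequence of sets with a jointly surjective cocone to a set
$Y_\infty$. Suppose that any two elements of $Y_n$ with the same image in
$Y_\infty$ become equal at some later stage. Then $Y_\infty$ is a colimit of the
sequence. For a sequence of tame sets, such a $Y_\infty$ exists in $\UU_{k+1}$.
\end{lemma}

\begin{proof}
For existence, take the quotient of $\sum_nY_n$ by eventual equality.

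Let $Q$ be the sequence of fibers over a point of $Y_\infty$. We show that it is
null. Some $Q_n$ is merely inhabited, and omitting initial terms does not change
the type of cocones. So we may assume given $q_n:Q_n$ with $sq_n=q_{n+1}$ for all
$n$. If the transition maps are injective, then every $Q_n$ is contractible, and
the cocones form the limit of a tower of equivalences starting with $X$. This
proves the lemma for injective transition maps.

In general, put $Q^m_n\defeq\{q:Q_n\mid s^mq=q_{n+m}\}$. Then $Q_n$ is the
increasing union of the $Q^m_n$. The injective case and an interchange of limits
give $\Coc(Q,X)\simeq\lim_m\Coc(Q^m,X)$. The sequences $Q^m$ and $Q^{m+1}$ are the
even and odd parts of the sequence
\[
 Q^m_0\subseteq Q^{m+1}_0\xrightarrow{s}Q^m_1\subseteq Q^{m+1}_1\xrightarrow{s}\cdots,
\]
so the inclusion $Q^m\subseteq Q^{m+1}$ induces an equivalence on cocones. Hence
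$\Coc(Q,X)\simeq\Coc(Q^0,X)$, and $Q^0$ is null because its terms are contractible.
\end{proof}

\subsection{Covers}

Let $S$ be a span $A\xleftarrow{f}C\xrightarrow{g}B$ in $\UU_l$. A \emph{cover} $P$
of $S$ in $\UU_l$ consists of families $P_A:A\to\UU_l$ and $P_B:B\to\UU_l$ and
equivalences $P_c:P_A(fc)\simeq P_B(gc)$ for $c:C$. Its total span $\Tot P$ is
\[
 \sum_aP_A(a)\longleftarrow\sum_cP_A(fc)\longrightarrow\sum_bP_B(b).
\]
Giving a cover is equivalent to giving a map of spans $T\to S$, with $T$ in
$\UU_l$, in which both squares are pullbacks. We call $P$ \emph{null} if $\Tot P$
is null. For a \emph{vertex} $v:A+B$, we write $P(v)$ for the value of $P_A$ or
$P_B$ at $v$.

A \emph{section} of $P$ consists of sections $\sigma_A$ of $P_A$ and $\sigma_B$ of
$P_B$ with paths $P_c(\sigma_A(fc))=\sigma_B(gc)$. The type $\Hom(P,Q)$ of
morphisms of covers is the type of sections of the pullback of $Q$ to $\Tot P$. A
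morphism thus consists of fiberwise maps $P(v)\to Q(v)$ together with homotopies
making them commute with the $P_c$ and $Q_c$. By univalence, identifications $P=Q$
correspond to morphisms that are fiberwise equivalences.

\begin{lemma}\label{lem:yoneda}
Let $P$ be a null cover and $p:P(v)$. For every cover $Q$, evaluation at $p$ is an
equivalence $\Hom(P,Q)\to Q(v)$.
\end{lemma}

\begin{proof}
By univalence, the type of covers of $\Tot P$ is $\Coc(\Tot P,\UU_l)$. Since
$\Tot P$ is null, each of its covers is equal to a constant one, with some fiber
$Y$ and identity equivalences. The sections of such a cover form the type
$\Coc(\Tot P,Y)$, on which evaluation at $(v,p)$ is an equivalence, again because
$\Tot P$ is null. Apply this to the pullback of $Q$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Suppose given, for each vertex $v$ of $S$, a null cover $P^v$ in $\UU_l$ and a
point $p^v:P^v(v)$. Then $S$ has a pushout $(D,i,j)$ in $\UU_{l+1}$. Each fiber of
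$i$ is merely equivalent to $\sum_aP^v_A(a)$ for some $v$, and similarly for $j$.
\end{proposition}

\begin{proof}
Let $D$ be the type of covers $P$ in $\UU_l$ such that
$\lVert\sum_vP^v=P\rVert$. Every $P:D$ is null.

We claim that $\sum_{P:D}P(v)$ is contractible for each $v$. It contains
$(P^v,p^v)$. Let $(Q,q)$ be another element. By Lemma~\ref{lem:yoneda} there are
morphisms $P^v\to Q$ and $Q\to P^v$ that preserve the chosen points. By the same
lemma, both composites are equal to identities. So the first morphism is a
fiberwise equivalence taking $p^v$ to $q$, and $(P^v,p^v)=(Q,q)$.

It follows that the projection from the span $\sum_{P:D}\Tot P$ to $S$ is an
equivalence on each of the three types. Thus $S$ acquires a cocone with vertex $D$
whose span of fibers over $P$ is $\Tot P$. It is a pushout by
Lemma~\ref{lem:fibers}.
\end{proof}

\section{Main results}
\label{sec:main}

By Proposition~\ref{prop:criterion}, to construct a pushout we only have to produce
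null covers. We begin with embeddings, where these covers are easy to write down.

\subsection{Pushouts along embeddings}

\begin{theorem}\label{thm:emb}
Let $n\ge-2$ be a numeral. Every span $A\xleftarrow{f}C\xrightarrow{g}B$ in $\UU_k$
with $f$ $n$-truncated and $g$ an embedding has a pushout in $\UU_{k+n+2}$.
\end{theorem}

\begin{proof}
We use induction on $n$, outside the theory. For $n=-2$ the pushout is $B$. Let
$n\ge-1$. We may assume that $C\equiv\sum_b\pi(b)$ for a family of propositions
$\pi$, with $g$ the first projection. We construct pointed null covers in
$\UU_{k+n+1}$.

For $a:A$, take the null span $1\leftarrow\fib_f(a)\xrightarrow{=}\fib_f(a)$ with
its evident map to the given span. The left square is a pullback by definition, and
the right square is a pullback because $g$ is an embedding. The point of $1$ lies
over $a$.

For $b:B$, put
\[
 Z\defeq\sum_{p:\pi(b)}\fib_f(f(b,p)),
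\]
and let $e:Z\to C$ be the projection. The map $z:\pi(b)\to Z$ given by
$z(p)\defeq(p,(b,p),\refl)$ is a section of a family of $n$-types. Its fibers are
identity types in these $n$-types, so it is $(n-1)$-truncated. Since $\pi(b)\to1$
is an embedding, the induction hypothesis gives a pushout $W:\UU_{k+n+1}$ of
$Z\xleftarrow{z}\pi(b)\to1$. Let $\iota:Z\to W$ and $w:W$ be its inclusions. As
$gez(p)\equiv b$, there is a map $\beta:W\to B$ with $\beta\iota=ge$ and
$\beta w=b$.

The span $\pi(b)\leftarrow Z\to W$ is null by Lemma~\ref{lem:glue}(b). It maps to
the given span by $f(b,-)$, $e$ and $\beta$, and $w$ lies over $b$. The left square
is a pullback by the definition of $Z$. For the right square we must show that
\[
 Z\longrightarrow\sum_{x:W}\pi(\beta x)
\]
is an equivalence. In doing so we may assume given an element $(x,p')$ of the
codomain. By joint surjectivity, either $x=w$ or $x$ is in the image of $\iota$,
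and in both cases $\pi(b)$ holds. Then $\pi(b)\to1$ is an equivalence, and hence so
is $\iota$. Consequently $\beta$ factors through $g$, so the projection
$\sum_x\pi(\beta x)\to W$ is an equivalence too. The displayed map is an
equivalence by two-out-of-three.
\end{proof}

\subsection{Pushouts of \texorpdfstring{$0$}{0}-truncated maps}
\label{sec:zero}

Fix a span $S$ of the form $A\xleftarrow{f}C\xrightarrow{g}B$ in $\UU_k$, with $f$
and $g$ both $0$-truncated. We build covers by making the left and right squares
into pullbacks in turn, as in \cite[Section~3]{Warn}. Each step calls for a
pushout. The following condition, modeled on immersions of graphs
\cite{Stallings}, ensures that Lemma~\ref{lem:setpushout} provides it.

\begin{definition}
An \emph{immersion} is a span $T$ of tame sets $T_A\leftarrow T_C\to T_B$ with a
map of spans $T\to S$ such that the induced maps
\[
 \lambda:T_C\to T_A\times_AC\qquad\text{and}\qquad\rho:T_C\to T_B\times_BC
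\]
are injective.
\end{definition}

The type $T_A\times_AC$ is a sum of fibers of $f$ over $T_A$, so it is a tame set.
The same holds for $T_B\times_BC$. This is the only use we make of the hypothesis
on $f$ and $g$.

\begin{lemma}\label{lem:step}
Every immersion $T\to S$ factors as $T\to T'\to S$, where $T'\to S$ is an immersion
with $\lambda'$ bijective, and $T\to T'$ is injective on each of the three sets and
induces an equivalence on cocones. The same holds with $\rho'$ in place of
$\lambda'$.
\end{lemma}

\begin{proof}
Put $T'_A\defeq T_A$ and $T'_C\defeq T_A\times_AC$. Let $T'_B$ be the pushout of
$T_B\leftarrow T_C\xrightarrow{\lambda}T'_C$ given by Lemma~\ref{lem:setpushout},
with inclusions $i:T_B\to T'_B$ and $j:T'_C\to T'_B$. The legs of $T'$ are $\pr_1$
and $j$. The map $T\to T'$ has the injective components $\mathrm{id}$, $\lambda$
and $i$. It induces an equivalence on cocones by Lemma~\ref{lem:glue}(a).

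The right square of $T\to S$ is a cocone on $T_B\leftarrow T_C\to T'_C$ with vertex
$B$, whose second component is $g\circ\pr_2$. Although $B$ need not be a set, the
universal property of $T'_B$ applies. It gives a map $T'_B\to B$, and it identifies
the right square of $T\to S$ with the pasting of the right squares of $T\to T'$ and
$T'\to S$. The corresponding statement for the left squares is the definition of
$\lambda$. So we have a factorization in which $\lambda'$ is the identity and
\[
 \rho'\circ\lambda=(i\times_BC)\circ\rho .
\]
The right-hand side is injective, since $\rho$ is injective and $i\times_BC$ is a
pullback of $i$.

Now suppose $\rho'x=\rho'y$. Then $jx=jy$. By Lemma~\ref{lem:setpushout}, either
$x=y$, or both $x$ and $y$ are in the image of $\lambda$. In the second case $x=y$
as well, because $\rho'\circ\lambda$ is injective. So $T'\to S$ is an immersion.
The last assertion follows by symmetry.
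\end{proof}

\begin{theorem}\label{thm:zero}
The span $S$ has a pushout $(D,i,j)$ in $\UU_{k+2}$, or in $\UU_{k+1}$ with
resizing. The maps $i$ and $j$ are $0$-truncated.
\end{theorem}

\begin{proof}
For $a:A$, let $T^0$ be the span $1\leftarrow0\to0$, with its point mapped to $a$.
For $b:B$, use $0\leftarrow0\to1$ instead. In either case $T^0$ is null and
$T^0\to S$ is an immersion. Apply the two halves of Lemma~\ref{lem:step}
alternately. By recursion on $\NN$ into the type of immersions, we get a sequence
$T^0\to T^1\to\cdots$ over $S$ in which $\lambda^n$ is bijective for odd $n$ and
$\rho^n$ is bijective for even $n>0$.

Let $T^\infty$ be the span of sets in $\UU_{k+1}$ obtained by applying
Lemma~\ref{lem:seq} to each of the three components. Each $T^n$ injects into
$T^\infty$. The type of maps from a span $T$ to a fixed span is an iterated
pullback of types of functions out of $T_A$, $T_B$ and $T_C$. Since limits commute,
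the type of maps out of $T^\infty$ is the limit of the types of maps out of the
$T^n$.

Taking the target to be $S$, we get a map $T^\infty\to S$ that extends all the maps
$T^n\to S$. Taking the target to be the constant span at $X$, we get
\[
 \Coc(T^\infty,X)\simeq\lim_n\Coc(T^n,X)\simeq\Coc(T^0,X).
\]
So $T^\infty$ is null.

Finally, the sets $T^\infty_C$ and $T^\infty_A\times_AC$ are the increasing unions
of the subsets $T^n_C$ and $T^n_A\times_AC$. The map $\lambda^\infty$ restricts to
$\lambda^n$ on these subsets, and this is a bijection for every odd $n$. Hence
$\lambda^\infty$ is a bijection, and likewise so is $\rho^\infty$. Thus
$T^\infty\to S$ is a null cover, made of sets, with a point over the chosen vertex.
Apply Proposition~\ref{prop:criterion} with $l=k+1$, or with $l=k$ if we have
resizing.
\end{proof}

Theorems~\ref{thm:emb} and~\ref{thm:zero} prove the positive half of
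Theorem~\ref{thm:main}.

\subsection{Graphs and free groups}

A coequalizer of $s,t:E\to V$ is the same thing as a pushout of
$V\xleftarrow{[s,t]}E+E\to E$, where the right leg is the codiagonal. If $s$ and
$t$ are $0$-truncated, then so are both legs. Hence $\TT$ constructs coequalizers
of arbitrary pairs of $0$-truncated maps. This includes the graph quotient of any
graph whose vertices and edges form sets. It also includes graphs of groups, since
an injective homomorphism induces a $0$-truncated map of classifying types.

\begin{proof}[Proof of Corollary~\ref{cor:free}]
Let $W$ be the coequalizer of $E\rightrightarrows1$, with base point $i:1\to W$. It
has a loop $\ell_e$ for each $e:E$. Contracting one of the two paths that a
dependent cocone assigns to each $e$ turns \eqref{eq:dup} into the equivalence in
the statement, with $W$ in place of $BF$.

The type $W$ is connected by joint surjectivity. Its loop type is a fiber of $i$,
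so it is a set by Theorem~\ref{thm:zero}. Thus $W$ is a pointed connected $1$-type.
Pointed maps between such types correspond to homomorphisms of their loop groups
\cite{BvDR}. For any group $H$, the universal property of $W$ therefore identifies
homomorphisms $\Omega W\to H$ with functions $E\to H$. So $\Omega W$ is free on the
$\ell_e$, and the pointed map $W\to BF$ that preserves these loops is an
equivalence.
\end{proof}

\subsection{Aspherical complexes}
\label{sec:aspherical}

Fix a numeral $d$ and put $N\defeq d+2$. Let $I$ be the category of the ordinals
$[0],\dots,[N]$ and strictly increasing maps. A \emph{complex} $L$ is a
contravariant functor from $I$ to the sets of $\TT$, that is, sets $L_0,\dots,L_N$
with face maps satisfying the usual identities. It is \emph{finite} if each $L_r$
is a standard finite set.

To avoid writing out coherence data, we use the following result of Kapulkin
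\cite{Kapulkin}. The types in a context $\Gamma$, localized at the equivalences,
form a locally cartesian closed $\infty$-category $\CC_\Gamma$, whose pullbacks and
exponentials are the type-theoretic ones. Substitution is pullback, with adjoints
$\Sigma$ and $\Pi$. The sets form an ordinary full subcategory of $\CC_\Gamma$, so
any commutative diagram of sets is a coherent diagram in $\CC_\Gamma$. Since the
nerve of $I$ is finite, we can form the type of cocones
\[
 \Map(L,X)\defeq\lim_{[r]\in I}X^{L_r}.
\]
It is stable under substitution. Forming it once in the context where $L$ and $X$
are variables, we obtain an operation of $\TT$. In the same way we obtain its
action on maps, compatible with composition, and the natural map $X\to\Map(L,X)$ of
constant cocones. We call $L$ \emph{null} if this last map is an equivalence for
every $X$.

A \emph{realization} of $L$ is a type $Y$ with a cocone in $\Map(L,Y)$ that induces
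an equivalence $X^Y\to\Map(L,X)$ for every $X$. If $L$ is an explicitly given
finite complex, then $\Map(L,X)$ is the cotensor of $X$ by the finite space $|L|$,
because $|L|$ is the homotopy colimit of the $L_r$. In particular, the standard
simplices $\Delta^r$ and their horns $\Lambda^r_i$ are null for $1\le r\le N$, and
so is $\Delta^0$.

An \emph{expansion} of a finite complex is a finite composite of pushouts of horn
inclusions $\Lambda^r_i\to\Delta^r$ with $1\le r\le N$.

\begin{lemma}\label{lem:map}
Let $X$ be a type.
\begin{enumerate}
\item[(a)] An expansion $L\to L'$ induces an equivalence $\Map(L',X)\to\Map(L,X)$.
\item[(b)] If a cocone from a sequence of complexes $(F_n)_n$ to a complex $L$
satisfies the hypotheses of Lemma~\ref{lem:seq} in each dimension, then
$\Map(L,X)\simeq\lim_n\Map(F_n,X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since limits commute, $\Map(-,X)$ takes finite diagrams that are colimits in
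$\CC_\Gamma$ in each dimension to limit diagrams. By Lemma~\ref{lem:setpushout}
this applies to the square that fills a horn. The map in (a) for one filling is
then a pullback of the equivalence $\Map(\Delta^r,X)\to\Map(\Lambda^r_i,X)$. The
general case follows by induction, within $\TT$, on the number of fillings.

In (b), Lemma~\ref{lem:seq} says that $L$ is in each dimension the coequalizer of
the identity and the shift on $\sum_nF_n$. Moreover
$\Map(\sum_nF_n,X)\simeq\prod_n\Map(F_n,X)$, because $\Pi$ preserves limits. The
equalizer of the two induced maps on this product is the limit of the tower.
\end{proof}

Now let $K$ be a connected finite complex of dimension at most $d$, with a base
vertex $v$. For a vertex $u$, let $\Pi(u)$ be the set of edge paths from $v$ to
$u$, modulo cancellation of inverse edges and the relations given by the
$2$-simplices. Then $G\defeq\Pi(v)$ is the fundamental group $\pi_1(K)$, and each
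$\Pi(u)$ is a $G$-torsor. The \emph{universal cover} $\tilde K$ has
\[
 \tilde K_r\defeq\sum_{\sigma:K_r}\Pi(\sigma_0),
\]
where $\sigma_0$ is the first vertex of $\sigma$. Its face maps are those of $K$,
except that the face omitting $\sigma_0$ also appends the edge from $\sigma_0$ to
$\sigma_1$ to the path.

Equality in $\tilde K$ need not be decidable, but $\tilde K$ can be approximated by
finite complexes. Enumerate the pairs consisting of a simplex $\sigma$ and an edge
path from $v$ to $\sigma_0$, starting with $v$ and the empty path. Two pairs
represent the same simplex of $\tilde K$ exactly when there is a finite derivation
of this from the relations, and we code derivations by natural numbers. Take the
disjoint union of one standard simplex for each of the entries $0,\dots,n$ of the
enumeration. Each of its simplices is labeled by such a pair. Let $F_n$ be its
quotient by the least congruence that identifies two simplices whenever their
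labels are related by a derivation with code at most $n$. Then $F_n$ is finite and
$F_0=\Delta^0$. The maps $F_0\to F_1\to\cdots\to\tilde K$ satisfy the hypotheses of
Lemma~\ref{lem:seq} in each dimension.

\begin{definition}\label{def:asph}
A map $F\to F'$ of finite complexes is \emph{inessential} if there are expansions
$F'\to F''$ and $\Delta^0\to M$ such that the composite $F\to F''$ factors through
$M$. The complex $K$ is \emph{aspherical} if for every $n$ there is an $m>n$ such
that $F_n\to F_m$ is inessential.
\end{definition}

A witness of inessentiality is a finite object whose correctness is decidable, so
this is a $\Pi^0_2$ statement about $K$. The following lemma, which belongs to the
classical metatheory, justifies the name.

\begin{lemma}\label{lem:classical}
The condition of Definition~\ref{def:asph} is true if and only if the space $|K|$
is aspherical.
\end{lemma}

\begin{proof}
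The universal cover $|\tilde K|$ of $|K|$ is the homotopy colimit of the compact
spaces $|F_n|$. So it is contractible if and only if every $|F_n|$ maps
null-homotopically to some later $|F_m|$. An inessential map is clearly
null-homotopic.

Conversely, let $|F_n|\to|F_m|$ be null-homotopic, and let $M$ be the cone on
$F_n$. It is an expansion of its apex: add the simplices of $F_n$ in order of
dimension, each together with its cone. Let $Z$ be the semi-simplicial Kan complex
obtained from $F_m$ by repeatedly filling all horns, in all dimensions. The map
$|F_n|\to|Z|$ extends continuously to $|M|$. By \cite[Theorem~5.3]{RS}, a
continuous map to a semi-simplicial Kan complex that is semi-simplicial on a
subcomplex is homotopic, relative to that subcomplex, to a semi-simplicial map. So
$F_n\to Z$ extends to $M\to Z$.

The image of $M$ involves only finitely many fillings. A filling of dimension
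greater than $N$ adds only simplices of dimension at least $N$. Such simplices
occur neither in the image of $M$ nor in horns of dimension at most $N$, so those
fillings can be omitted. What remains is the required expansion $F''$.
\end{proof}

\begin{lemma}\label{lem:cover-null}
In $\TT$, if $K$ is aspherical, then $\tilde K$ is null.
\end{lemma}

\begin{proof}
For each $n$ take the least code of a pair consisting of an $m$ and a witness that
$F_n\to F_m$ is inessential. This needs no axiom of choice. After passing to a
subsequence that starts with $F_0$, we have for every $n$ an expansion
$F_{n+1}\to F''_n$, an expansion $\Delta^0\to M_n$, and a factorization of
$F_n\to F''_n$ through $M_n$.

Put $E_n\defeq\Map(F_n,X)$ and $Z_n\defeq\Map(M_n,X)$. By Lemma~\ref{lem:map}(a),
the restriction $E_{n+1}\to E_n$ factors as
\[
 E_{n+1}\simeq\Map(F''_n,X)\longrightarrow Z_n\longrightarrow E_n .
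\]
We get a tower $E_0\leftarrow Z_0\leftarrow E_1\leftarrow Z_1\leftarrow\cdots$. The
composite $Z_n\to E_0\simeq X$ is evaluation at a vertex of $M_n$. It is an
equivalence, because $M_n$ is null by Lemma~\ref{lem:map}(a). By two-out-of-three,
each $Z_{n+1}\to Z_n$ is an equivalence. Using Lemma~\ref{lem:map}(b), we find
\[
 \Map(\tilde K,X)\simeq\lim_nE_n\simeq\lim_nZ_n\simeq X .
\]
The composite is evaluation at the base vertex, which is a retraction of the map
of constant cocones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asph}(a)]
Let $BG$ be the type of $G$-torsors. For $y:BG$, define a complex $K_y$ in the same
way as $\tilde K$, but with $\Pi(u)$ replaced by the set of isomorphisms of torsors
$y\cong\Pi(u)$. Every $K_y$ is merely isomorphic to $\tilde K$, so it is null by
Lemma~\ref{lem:cover-null}.

By univalence, $\sum_{y:BG}(y\cong\Pi(u))$ is contractible for each $u$. The
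projections $K_y\to K$ therefore give an equivalence of diagrams
$\sum_yK_y\simeq K$. This equips $K$ with a cocone with vertex $BG$ and fibers
$K_y$. For any family $X$ over $BG$, the type of dependent cocones is
$\prod_y\Map(K_y,X(y))$, and the evaluation map
\[
 \prod_{y:BG}X(y)\longrightarrow\prod_{y:BG}\Map(K_y,X(y))
\]
is an equivalence because each $K_y$ is null. This is the dependent universal
property. For constant $X$ the codomain is $\Map(K,X)$, so $BG$ is a realization of
$K$.
\end{proof}

The group $G$ is a set quotient, so it lies in $\UU_1$ and $BG$ lies in $\UU_2$.
With resizing we may take $G$ in $\UU_0$ and $BG$ in $\UU_1$.

\section{Interpretation in higher toposes}
\label{sec:topos}

Every Grothendieck $\infty$-topos has all pushouts. To prove our negative results
we keep the topos but shrink its universes. For the topos of spaces this was done
in \cite[Section~2.3]{BBGS}, and we extend it to presheaves. We work classically,
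with enough inaccessible cardinals, and use initiality \cite{deBoer} to interpret
the syntax.

Let $J$ be a finite poset with a greatest element $t$, and put
$J'=J\setminus\{t\}$. By \cite{KL,Shulman}, the Reedy fibrant simplicial presheaves
on $J$ form a model of univalent type theory. It presents the $\infty$-topos of
presheaves of spaces on $J$. Write $MX=\lim_{J'}X$. By the \emph{top fibers} of a
family $X\to\Gamma$ we mean the fibers of $X_t\to\Gamma_t\times_{M\Gamma}MX$.

\begin{lemma}\label{lem:model}
Let $e_0\le e_1\le\cdots$ be truncation levels in $\{-2,-1,\dots,\infty\}$, with
$e_{k+1}>e_k$ whenever $-2<e_k<\infty$. Assume either that $J'$ is nonempty and
connected, or that $J'$ is empty and $e_0\ge0$. Let $\UU'_k\subseteq\UU_k$ classify
the families whose top fibers are $e_k$-types. Then the $\UU'_k$ are the universes
of a model of $\TT$ without propositional truncation. If $e_0\ge0$, this is a model
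of $\TT^+$.
\end{lemma}

\begin{proof}
The subobject $\UU'_k$ is obtained by keeping certain connected components at $t$,
so it is fibrant and univalent. We check closure using the description of the type
formers in \cite{Shulman}. The top fibers of a $\Pi$-type are products of top
fibers of its codomain. Those of $\Sigma$-types and identity types are sums and
identity types of top fibers. All these operations preserve $e_k$-types.

The top fibers of $\UU'_k$ itself are products of copies of the space of
$e_k$-types in the $k$th universe of spaces. That space is an $(e_k+1)$-type, and
it is contractible if $e_k=-2$. So $\UU'_k$ belongs to $\UU'_{k+1}$.

If $J'$ is nonempty and connected, then $M$ preserves coproducts. Hence $0$, $1$
and $\NN$ have contractible top fibers, and each top fiber of a binary sum is a top
fiber of a summand. If $J'$ is empty, these type formers are covered by $e_0\ge0$.

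Finally, suppose $e_0\ge0$. Every proposition, and the subobject classifier, is
then equivalent to a type in $\UU'_0$. This gives truncation and resizing. The
natural numbers of the model are standard, so all true $\Pi^0_2$ sentences hold.
\end{proof}

We use the following observation several times.
\begin{enumerate}
\item[$(\ast)$] Let $E\to D$ be a map of spaces, with $D$ an $l$-type, such that
$X^D\to X^E$ is an equivalence for every truncated space $X$. Then $E$ is an
$l$-type.
\end{enumerate}
Indeed, $D$ is then the $r$-truncation of $E$ for every $r\ge l$, so $\pi_r(E)=0$
for $r>l$. Here all spaces are taken from the universes of the model. We also use
Serre's theorem \cite{Serre} that $S^2$ has infinitely many nonzero homotopy
groups.

\begin{proof}[Proof of the negative half of Theorem~\ref{thm:main}]
The pairs not covered by (a)--(c) are $(-1,\infty)$ and those with $m\ge0$ and
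$n\ge1$. Since truncation levels and universes are cumulative, it suffices to treat
$(0,1)$ and $(-1,\infty)$ with $k=0$. Suppose that the pushouts in question are
constructed in $\UU_l$.

For $(0,1)$, take $J=\{t\}$ and $e_k=k+1$. The span $S^1\leftarrow S^1\to1$, with
left leg of degree $2$, lies in $\UU'_0$. Its legs are $0$-truncated and
$1$-truncated, and its homotopy pushout is $\mathbb{R}P^2$. The constructed pushout
is an $(l+1)$-type, and it has the universal property with respect to all truncated
spaces. By $(\ast)$, $\mathbb{R}P^2$ is an $(l+1)$-type. This contradicts Serre's
theorem, since $S^2$ covers $\mathbb{R}P^2$.

For $(-1,\infty)$, take $J=\{0<t\}$ and $e_k=k$. A presheaf is a map $X_t\to X_0$,
and its top fibers are the fibers of this map. For a small space $Y$, let
$\underline Y$ be the identity map of $Y$, and let $P$ be the proposition
$\emptyset\to1$. The span
\[
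 P\longleftarrow P\times\underline Y\longrightarrow\underline Y
\]
lies in $\UU'_0$, and its right leg is an embedding. Its pushout in the topos is
$Y\to1$. Let $D$ be the constructed pushout. The comparison map from $(Y\to1)$ to
$D$ induces an equivalence on maps into every object of every $\UU'_k$.

These objects include $\underline X$ for every space $X$, and maps $D\to\underline
X$ are the same as maps $D_0\to X$. So $D_0$ is contractible. As $D$ lies in
$\UU'_l$, it follows that $D_t$ is an $l$-type. The objects also include $(X\to1)$
for every truncated $X$, and maps $D\to(X\to1)$ are the same as maps $D_t\to X$. By
$(\ast)$, applied to $Y\to D_t$, the space $Y$ is an $l$-type. Taking $Y=S^2$ gives
a contradiction.
\end{proof}

For $Y=K(\ZZ,n)$, the left leg of the last span is $n$-truncated, and the same
argument gives $l\ge n$. So for $k=0$ the universe level $n+2$ in
Theorem~\ref{thm:emb} is within two of the best possible, even with resizing.

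\begin{proof}[Proof of Theorem~\ref{thm:asph}(b)]
If $|K|$ is aspherical, then the condition of Definition~\ref{def:asph} is an axiom
of $\TT^+$, by Lemma~\ref{lem:classical}. Part (a) then gives a realization in
$\UU_1$.

Conversely, suppose that $\TT^+$ constructs a realization of $K$ in $\UU_l$.
Interpret it in the model with $J=\{t\}$ and $e_k=k$, where $\Map(K,X)$ is the
mapping space $X^{|K|}$. By $(\ast)$, $|K|$ is an $l$-type. For $l=1$ this says
that it is aspherical. If $K$ has dimension at most $2$, its universal cover is
homotopy equivalent to a wedge of $2$-spheres. A nontrivial such wedge retracts
onto $S^2$, so it is not an $l$-type for any $l$. Hence the universal cover is
contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:notrunc}]
Suppose that a circle is constructed in $\UU_l$. Let $J'$ be the four-element poset
whose nerve is a circle. Take $e_k=-2$ for $k\le l$ and $e_k=\infty$ for $k>l$.
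Then $\UU'_{l+1}=\UU_{l+1}$ contains both the constructed circle and the constant
presheaf at $S^1$. Each has the universal property of the circle with respect to
this universe, so they are equivalent.

The constant presheaf therefore has contractible top fibers. This means that the
inclusion of constant loops $S^1\to\lim_{J'}S^1\simeq(S^1)^{S^1}$ is an
equivalence. That is false, since the free loop space of $S^1$ is not connected.
\end{proof}

\section{Conclusion and future research}
\label{sec:conclusion}

Theorem~\ref{thm:main} settles, for every pair of truncation levels, whether
univalence and propositional truncation provide pushouts. For connected finite
complexes, Theorem~\ref{thm:asph} gives a complete answer in dimension at most $2$,
and in all dimensions for the universe $\UU_1$ in which the circle of \cite{BBGS}
lives.

For higher universes and dimension at least $3$ a gap remains. We have shown that
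asphericity is sufficient for a realization in $\TT^+$, and that it is necessary
for $|K|$ to have only finitely many nonzero homotopy groups. Our results do not
decide the case of a finite complex that has only finitely many nonzero homotopy
groups without being aspherical, and we do not know whether such a complex exists.
Our method also treats one dimension $d$ at a time. It would be interesting to have
a version of Theorem~\ref{thm:asph}(a) in which $d$ is a variable of the theory.

\end{document}
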